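# On the refined character and the Macdonald index in Argyres–Douglas theories of type $(A_{N-1},A_{M-1})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all coprime $N,M\ge2$ we determine Song's refined character of the simple $W$-algebra $\mathcal W_N(N,N+M)$, which is the proposed Macdonald index of the $(A_{N-1},A_{M-1})$ Argyres–Douglas theory. It is a positive fermionic sum, and it counts the finite modules over an explicit Artin algebra. The proof uses the affine Yangian to identify the associated graded of the $W$-algebra with the cohomology of Quot schemes. As an application, the formulas conjectured by Andrews et al. and Kim et al. for the theories $(A_1,E_6)$ and $(A_1,E_8)$ are shown to equal the refined characters.

## 1. Introduction

The *Argyres–Douglas theories* are strongly coupled four-dimensional $\mathcal N=2$ superconformal field theories. Much of what is known about their protected operators comes from the vertex algebra of Beem et al. [BLL], whose character is the Schur index. The *Macdonald index* counts the same operators with one more grading, which survives on the vertex algebra only as a filtration. Song [Son] proposed a description of this filtration by strong generators. Null vectors interact with it in a complicated way, and the resulting *refined character* has been hard to compute.

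We compute it for the theories of type $(A_{N-1},A_{M-1})$ with $N,M\ge2$ coprime. Put $u:=N+M$. The vertex algebra of this theory [CS] is the simple quotient $\mathcal W=\mathcal W_N(N,u)$ of the universal principal $W$-algebra $\widetilde{\mathcal W}$ of $\mathfrak{sl}_N$ at level $-N+N/u$. We use the standard $q$-Pochhammer symbols and $q$-binomial coefficients, and write $(q)_n:=(q;q)_n$. The character of $\mathcal W$ is [FKW, Ara]
$$
\sum_h\dim\mathcal W_h\,q^h=\frac{(q^u;q^u)_\infty^{N-1}}{(q)_\infty^{N-1}}\prod_{1\le i<j\le N}(q^{j-i},q^{u-j+i};q^u)_\infty. \tag{1.1}
$$
The algebra is strongly generated by fields $W_2,\dots,W_N$, with $W_d$ of conformal weight $d$. Let $F_k\mathcal W$ be the span of the normally ordered monomials $\partial^{j_1}W_{d_1}\cdots\partial^{j_s}W_{d_s}$ with $\sum(d_i-1)\le k$. The refined character [Son, WZ, FZ] is
$$
\mathcal I_{N,M}(q,t):=\sum_{k,m\ge0}\dim\big(\mathrm{gr}_k\mathcal W_{k+m}\big)\,t^kq^m .
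$$
Its identification with the physical Macdonald index is Song's proposal. Our theorems concern $\mathcal I_{N,M}$ itself.

For $N=2$, the Feigin–Frenkel basis [FF] shows that $\mathcal I_{2,M}$ is an Andrews–Gordon sum. For $N,M\ge3$ we know only of conjectures and low-order computations [FZ, WZ, KLS1, KLS2].

An independent prediction comes from the refined Kontsevich–Soibelman operator of Andrews et al. [ABST] and Kim et al. [KKS]. Their formula was proved for $(A_1,A_{2k})$ in [ABST], and for $(A_1,D_{2k+1})$ by Chern, Tran and Wakhare [CTW]. For $\mathfrak g=E_6,E_8$, color the Dynkin diagram black and white so that adjacent vertices differ and the trivalent vertex is black. With $\rho$ the number of black vertices, the prediction is
$$
\mathcal K_{\mathfrak g}:=(t,q;q)_\infty^{\rho}\sum_{r_i,s_j\ge0}\ \prod_{i\text{ black}}\frac{q^{r_i(1+\sum_{j\sim i}s_j)}}{(t,q;q)_{r_i}}\prod_{j\text{ white}}\frac{t^{s_j}}{(q)_{s_j}^2}.
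$$
The theories $(A_1,E_6)$ and $(A_1,E_8)$ are identified with $(A_2,A_3)$ and $(A_2,A_4)$, so the two proposals combine as follows.

**Conjecture 1.1** ([ABST], [KKS, (2.27), (2.29)], with [Son]). *We have $\mathcal K_{E_6}=\mathcal I_{3,4}$ and $\mathcal K_{E_8}=\mathcal I_{3,5}$.*

Our first aim is a formula for every $\mathcal I_{N,M}$. Put
$$
\delta:=\tfrac12(N-1)(M-1),\qquad w(i,j):=Ni+Mj,\qquad \Delta:=\{c\in\mathbb Z_{\ge0}^2: w(c)<2\delta\}.
$$
Then $\Delta$ is a Young diagram with $\delta$ cells. For $n:\Delta\to\mathbb Z_{\ge0}$ let $|n|:=\sum n_c$ and
$$
Q(n):=\sum_{c,c'\in\Delta}U\big(w(c')-w(c)\big)n_cn_{c'},\qquad U(s):=1_{s\ge0}-1_{s\ge N}-1_{s\ge M}+1_{s\ge N+M}.
$$
For $1\le r\le\infty$ define
$$
Z_r(q,t):=\sum_n t^{|n|}q^{Q(n)}\prod_{(i,j)\in\Delta}{n_{i-1,j}-n_{i,j+1}\brack n_{i,j}-n_{i,j+1}}_q .
$$
Here $n$ runs over the functions that weakly decrease in both coordinates. We set $n_{-1,j}:=r$, extend $n$ by zero to $\mathbb Z_{\ge0}^2$, and read ${\infty\brack s}_q$ as $1/(q)_s$.

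**Theorem 1.2.** *For all coprime $N,M\ge2$, we have $\mathcal I_{N,M}(q,t)=Z_\infty(q,t)$.*

This follows from a geometric description of $\mathrm{gr}\,\mathcal W$. Let $\mathfrak c$ be the ideal generated by the $X^iY^j$ with $(i,j)\notin\Delta$, and let $A:=\mathbb C[X,Y]/\mathfrak c$. Let $\mathrm{Quot}^r_k$ be the variety of $k$-dimensional quotient modules of $A^r$.

**Theorem 1.3.** *For $r\ge\max(m,1)$ there is an explicit isomorphism*
$$
H^{2(rk-m)}(\mathrm{Quot}^r_k,\mathbb C)\xrightarrow{\ \sim\ }\mathrm{gr}_k\mathcal W_{k+m}.
$$
*If $\mathbb F$ is a finite field and $q=1/|\mathbb F|$, then*
$$
\mathcal I_{N,M}(q,t)=\sum_E\frac{t^{\dim E}}{|\mathrm{Aut}\,E|},
$$
*where $E$ runs over the isomorphism classes of finite $\mathbb F[X,Y]/\mathfrak c$-modules.*

Our second aim is the exceptional analogue of [CTW].

**Theorem 1.4.** *Conjecture 1.1 is true.*

Several ingredients have precedents.

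- Sums of the shape $Z_r$, and their origin in cell decompositions, are due to Huang, Jiang and Oblomkov [HJO], who studied Quot schemes of the curve $X^M=Y^N$.
- Huang, Lau and Ono [HLO] proved the product formula conjectured there for $t=1$, using the shuffle theorem. Appendix A uses the same theorem at $t=q$.
- The filtered ring in Section 3 was studied by Oblomkov and Yun [OY] and by Ma [Ma]; see also [MD].
- Section 4 is inspired by the relations between affine Yangians and Cherednik algebras in [Pro, GR].
- The use of fields at several points in Section 5 goes back to Feigin and Stoyanovsky [FS].

The main new point is that the filtration on $\mathcal W$ is governed by these Quot schemes.

The paper is organized as follows. Section 2 expresses $Z_r$ through $\mathrm{Quot}^r_k$, and Section 3 describes the homology of $\mathrm{Quot}^1_k$ by differential equations. Section 4 turns these equations into relations in $\mathrm{gr}\,\mathcal W$. Theorems 1.2 and 1.3 are proved in Section 5, and Theorem 1.4 in Section 6. Section 7 contains closing remarks, and Appendix A evaluates $Z_\infty(q,q)$.

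## 2. Cells in Quot schemes

Let $\mathcal V$ be the tautological quotient bundle. The number of Young diagrams $D\subset\Delta$ is the rational Catalan number $C:=\frac1u\binom uN$.

**Lemma 2.1.** *The variety $\mathrm{Quot}^r_k$ is paved by affine cells $\Omega_{\mathbf D}$, indexed by tuples $\mathbf D=(D_1,\dots,D_r)$ of Young diagrams in $\Delta$ of total size $k$. If $d(\mathbf D):=rk-\dim\Omega_{\mathbf D}$, then*
$$
\sum_{k}\sum_{\mathbf D}t^{k}q^{d(\mathbf D)}=Z_r(q,t).
$$
*The cohomology ring is generated by the Chern classes of $\mathcal V$.*

*Proof.* Let $\mathcal M$ be the smooth moduli space of framed torsion-free sheaves on $\mathbb P^2$ of rank $r$ with $c_2=k$. We use the following facts from [NY]. The space $\mathcal M$ retracts onto the variety $\mathcal M_0$ of colength $k$ submodules of $\mathbb C[[X,Y]]^r$. Its torus fixed points are the monomial submodules, indexed by $r$-tuples of Young diagrams. The tangent character at $\mathbf D$ is
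$$
\mathsf T_{\mathbf D}=W^*V+(XY)^{-1}WV^*-(1-X^{-1})(1-Y^{-1})VV^*, \tag{2.1}
$$
where $W=\sum_a\chi_a$ and $V=\sum_a\chi_a\sum_{(i,j)\in D_a}X^iY^j$.

Give $X,Y$ the weights $N,M$, give $\chi_1,\dots,\chi_r$ small decreasing weights, and perturb generically. The Białynicki-Birula cells pave $\mathcal M_0$. The cell $\Omega_{\mathbf D}$ consists of the submodules whose lowest terms form the monomial submodule $\mathbf D$. Its dimension is the number of positive weights in (2.1).

The monomials in $\mathfrak c^{\oplus r}$ are exactly those above a certain weight. So a submodule contains $\mathfrak c^{\oplus r}$ if and only if its module of lowest terms does. Hence $\mathrm{Quot}^r_k$ is the union of the cells with all $D_a\subset\Delta$. As it is closed, $H^*(\mathcal M)\to H^*(\mathrm{Quot}^r_k)$ is onto. The last assertion now follows from Kirwan surjectivity [MN].

Let $n_c$ be the number of $D_a$ containing $c$. If only the weights $N,M$ are used, (2.1) has $rk-Q(n)$ nonnegative weights. An integer below $2\delta$ has at most one representation as $w(c)$. So the terms of weight zero are $\sum_{a,b}\mathrm{sp}(D_a,D_b)\chi_b/\chi_a$, where
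$$
\mathrm{sp}(D,D')=[D']\Big(1-(1-X)(1-Y)\sum_{(i,j)\in D}X^iY^j\Big)
$$
and $[D']$ sums the coefficients of the monomials in $D'$. This is the number of addable corners of $D$ in $D'$, minus the number of least common multiples of consecutive addable corners in $D'$. It therefore counts the components of $D'\setminus D$. We obtain
$$
d(\mathbf D)=Q(n)+\sum_{a<b}\mathrm{sp}(D_a,D_b).
$$

Draw the boundary of each $D_a$ as a lattice path with south and east steps. Then $\mathrm{sp}(D_a,D_b)$ counts the vertices which $D_a$ leaves southward and $D_b$ leaves eastward. Exactly $n_{i-1,j}-n_{i,j+1}$ paths pass through the vertex $(i,j+1)$, and $n_{i,j}-n_{i,j+1}$ of them leave eastward. For fixed $n$, the choices at successive vertices are independent. Each contributes the corresponding $q$-binomial coefficient in $Z_r$. ∎

We also need two numerical facts.

**Proposition 2.2.** *The series $Z_\infty(q,q)$ equals (1.1). Moreover, $\sum_{D\subset\Delta}d(D)=\sum_{D\subset\Delta}(\delta-|D|)$.*

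*Proof.* See Appendix A. ∎

## 3. The rank one case

In $\Lambda:=\mathbb C[\pi_1,\pi_2,\dots]$ put
$$
G^{(c)}_s:=[x^s]\exp\Big(-c\sum_{d\ge1}\pi_d\frac{x^d}{d}\Big),\qquad I:=\big(G^{(N)}_s\ (s>N),\ \ G^{(M)}_s\ (s>M)\big).
$$
*Degree* means the ordinary degree of a polynomial in its variables. We write $\mathrm{low}\,f$ and $\mathrm{top}\,f$ for the homogeneous components of lowest and highest degree. For a subspace, low and top denote the spans of these components.

Let $\Lambda$ act on $\mathbb C[a_0,a_1,\dots]$ by
$$
\pi_{k+1}=(k+1)\frac{\partial}{\partial a_k}, \tag{3.1}
$$
and give $a_k$ *weight* $k$. Let $\mathcal P$ be the space of polynomials in $a_1,a_2,\dots$ killed by $\mathrm{low}\,I$. It is graded by both weight and degree. We regard its elements as functions of the series $a(x)=\sum_{k\ge1}a_kx^k$.

Setting $N\pi_d=x_1^d+\dots+x_N^d$ presents $\Lambda/I$ as a quotient of the symmetric polynomials in $N$ variables. By [Gor] (see also [OY, §1.1]), $\Lambda/(I,\pi_1)$ is the spherical part of the finite-dimensional simple module of the rational Cherednik algebra of $S_N$ at parameter $M/N$. It has dimension $C$, and it carries an action of
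$$
\mathsf L:=\sum_i\partial_{x_i}^2-\frac1N\Big(\sum_i\partial_{x_i}\Big)^2-\frac{2M}N\sum_{i<j}\frac{\partial_{x_i}-\partial_{x_j}}{x_i-x_j}.
$$

**Lemma 3.1.** *The polynomials killed by $\mathrm{low}\,I$ form the space $\mathbb C[a_0]\otimes\mathcal P$, and $\dim\mathcal P=C$. The space $\mathcal P$ is stable under the involution*
$$
f(a)\mapsto a_1^{\delta}f(a^{-1}), \tag{3.2}
$$
*where $a^{-1}$ is the compositional inverse.*

*Proof.* The derivation $\sum d\,\pi_{d-1}\partial_{\pi_d}$, with $\pi_0=1$, sends $G^{(c)}_s$ to $(s-1-c)G^{(c)}_{s-1}$. So it preserves $I$, and its lowest part $\partial_{\pi_1}$ preserves $\mathrm{low}\,I$. Thus $\mathrm{low}\,I=\mathbb C[\pi_1]\otimes I'$ for an ideal $I'$ of $\mathbb C[\pi_2,\pi_3,\dots]$. Since $\pi_1$ is a nonzerodivisor modulo $\mathrm{low}\,I$, we have $I'=\mathrm{low}(I|_{\pi_1=0})$. The first two claims follow.

In the variables $\pi_2,\pi_3,\dots$, the lowest part of $N\mathsf L$ is
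$$
\sum_{d,e\ge2}de\,\pi_{d+e-2}\partial_{\pi_d}\partial_{\pi_e}-4\delta\,\partial_{\pi_2}.
$$
It preserves $I'$. Taking the adjoint under (3.1) shows that $\mathcal P$ is stable under
$$
\tfrac12\sum_{i,j\ge1}(i+j)a_ia_j\partial_{a_{i+j-1}}-\delta a_1 .
$$
It is also stable under $\partial_{a_1}$. Both operators are nilpotent on $\mathcal P$.

The first exponentiates to the shear $(x,y)\mapsto(x-\varepsilon y,y)$ of the graph $y=a(x)$, with multiplier $(1-\varepsilon a_1)^\delta$. The second exponentiates to the shear $(x,y)\mapsto(x,y+\varepsilon x)$. These shears generate $SL_2$. Its Weyl element acts as (3.2) up to signs, and the signs are absorbed by the bigrading. ∎

For a series $g(y)=\sum g_ky^k$ and a bundle $\mathcal V$ with Chern roots $c_i$, put $g(\mathcal V):=\prod g(c_i)$. The goal of this section is the following.

**Proposition 3.2.** *For each $f\in\mathcal P$ there are classes $\gamma_k\in H_*(\mathrm{Quot}^1_k)$ such that, whenever $a(x)=x\,g(a(x))$,*
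$$
f(a)=\sum_k\int_{\gamma_k}g(\mathcal V).
$$

We first obtain elements of $\mathcal P$ from the curve $Y^N=X^M$. Its complete local ring is $\mathcal O=\mathbb C[[\tau^N,\tau^M]]\subset\widetilde{\mathcal O}=\mathbb C[[\tau]]$, with $X=\tau^N$ and $Y=\tau^M$. The group $\mathbb C^*$ acts by scaling $\tau$.

**Lemma 3.3.** *Let $S$ be an irreducible closed $\mathbb C^*$-stable variety of colength $n$ ideals of $\mathcal O$. There is $f\in\mathcal P$ such that, for all $g$ with $g_0=1$,*
$$
\int_Sg(\mathcal V)=f(a_1,a_2,\dots),\qquad a_k=\tfrac1{k+1}[y^k]\,g(y)^{k+1}. \tag{3.3}
$$

*Proof.* Nakajima's operators identify $\bigoplus_nH_*^{(\mathbb C^*)^2}(\mathrm{Hilb}_n\mathbb C^2)$ with $\mathbb C[\epsilon_1,\epsilon_2][a_0,a_1,\dots]$. Here $a_k$ adds a cluster of length $k+1$ at the origin and raises the complex dimension by $k$. We use two known facts.

- At $\epsilon_1=\epsilon_2=0$, the integral of $g(\mathcal V)$ over a class is obtained by the substitution in (3.3) [Leh, BN].
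- The class of the monomial ideal with diagram $\lambda$ is $(-\epsilon_2)^nJ_\lambda^{(-\epsilon_1/\epsilon_2)}$, an integral Jack polynomial whose $d$-th power sum is $-a_{d-1}/\epsilon_2$ [Nak, LQW].

By the Pieri rule, the class of a monomial ideal containing $Y^N$ is killed by $G_s^{(\epsilon_1)}$ for $s>N$. Symmetrically, that of a monomial ideal containing $X^M$ is killed by $G_s^{(\epsilon_2)}$ for $s>M$.

Restrict to $(\epsilon_1,\epsilon_2)=(N\epsilon,M\epsilon)$ and set $\epsilon=1$. Consider a $\mathbb C^*$-fixed ideal containing $Y^N-X^M$. Rescaling $X$ alone connects it, within the $\mathbb C^*$-fixed locus, to a monomial ideal containing $Y^N$ and to one containing $X^M$. The three points have the same equivariant class, so this class is killed by $I$. By localization, the equivariant class of $S$ is killed by $I$ too.

The coefficient of $\epsilon^j$ in the class of $S$ has degree $n-\dim S-j$ in the $a_k$. So the ordinary class of $S$ is either zero or the top part of a polynomial killed by $I$. In both cases it lies in $\mathbb C[a_0]\otimes\mathcal P$. Now set $a_0=1$. ∎

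*Proof of Proposition 3.2.* The conductor of $\mathcal O$ is $\tau^{2\delta}\widetilde{\mathcal O}$, and $A=\mathcal O/\tau^{2\delta}\widetilde{\mathcal O}$. Consider the projective variety of $\mathcal O$-submodules $B\subset\widetilde{\mathcal O}$ of colength $l$, with the bundle $\mathcal G=\widetilde{\mathcal O}/B$. The section $1$ of $\mathcal G$ vanishes on the locus $B\supset\mathcal O$.

Under the pairing $[\tau^{2\delta-1}]\phi\phi'$ on $\widetilde{\mathcal O}/\tau^{2\delta}$, the subspace $A$ is its own orthogonal complement. So $B\mapsto B^\perp$ identifies this zero locus with $\mathrm{Quot}^1_{\delta-l}$. It identifies $\mathcal G$ with $\mathcal S^*$, where $\mathcal S$ is the tautological subbundle. A cell $\Omega_D$ with $|D|=\delta-l$ is then cut out by prescribing the set $\Sigma_D$ of $\tau$-orders of elements of $B$.

Let $S_D^\circ$ be the set of all $B$ with set of orders $\Sigma_D$, and let $S_D$ be its closure. (Such strata appear in [Pio].) Each $B\in S_D^\circ$ contains a unique element $\phi=1+\sum_{i\notin\Sigma_D}b_i\tau^i$, and $\phi^{-1}B\in\Omega_D$. Hence $S_D^\circ\cong\Omega_D\times\mathbb A^l$, and $\dim S_D=\delta-d(D)$.

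If $B_i\in S_D^\circ$ tend to some $B\ni1$, choose $\phi_i\in B_i$ tending to $1$. Then $\phi_i^{-1}B_i\in\Omega_D$ also tend to $B$. So the zero set of the section on $S_D$ is $\overline\Omega_D$, which has codimension $l$. It follows that
$$
c_l(\mathcal G)\cap[S_D]=\mu_D[\overline\Omega_D],\qquad \mu_D>0.
$$

Write $g=1+y\,s(y)$ and put $\Phi_D:=\int_{S_D}g(\mathcal G)$. This is a polynomial in $g_1,g_2,\dots$ of weight $\delta-d(D)$ and degree at most $l$. Its part of degree $l$ is
$$
\int_{S_D}c_l(\mathcal G)\,s(\mathcal G)=\mu_D\int_{\overline\Omega_D}s(\mathcal S^*). \tag{3.4}
$$
The polynomials (3.4) are linearly independent by Lemma 2.1. So the $\Phi_D$ span a space $\mathcal P'$ of dimension $C$, and the polynomials (3.4) span $\mathrm{top}\,\mathcal P'$.

The map $B\mapsto\tau^{2\delta}B$ embeds $S_D$ in the variety of ideals of $\mathcal O$, and $\mathcal V$ restricts to an extension of a trivial bundle by $\mathcal G$. In (3.3) we have $a_k=g_k+(\text{terms of higher degree})$. After renaming $g_k$ as $a_k$, Lemma 3.3 gives $\mathrm{low}\,\mathcal P'\subset\mathcal P$. The dimensions agree, so equality holds.

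We now compare sums of degrees over bihomogeneous bases. The involution (3.2) sends weight and degree $(k,l)$ to $(\delta-l,\delta-k)$. So the weights and degrees of $\mathcal P$ add up to $\delta C$. Its weights add up to $\sum(\delta-d(D))$, and hence its degrees add up to $\sum d(D)$. The degrees of $\mathrm{top}\,\mathcal P'$ add up to $\sum(\delta-|D|)$. These two sums agree by Proposition 2.2.

The Plücker vectors of $\mathrm{low}\,\mathcal P'$ and $\mathrm{top}\,\mathcal P'$ are the lowest and highest components of the Plücker vector of $\mathcal P'$. They have the same degree, so they coincide, and $\mathcal P=\mathrm{top}\,\mathcal P'$. Replacing $\mathcal S^*$ by $\mathcal S$ only changes signs. Thus every $\tilde f\in\mathcal P$ has the form
$$
\tilde f\big(y\,s(y)\big)=\sum_k\int_{\gamma_k}s(\mathcal S),\qquad \gamma_k\in H_*(\mathrm{Quot}^1_k).
$$

Finally, let $\tilde f$ be the image of $f$ under (3.2). If $a=xg(a)$, then $a_1=g_0$ and $a^{-1}(y)=y/g(y)$. Taking $s=1/g$ gives
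$$
f(a)=\sum_k\int_{\gamma_k}\frac{g_0^\delta}{g(\mathcal S)}=\sum_k\int_{\gamma_k}g(\mathcal V),
$$
because $\mathcal V$ is the quotient of a trivial bundle of rank $\delta$ by $\mathcal S$. ∎

## 4. Relations from the affine Yangian

Put $(h_1,h_2,h_3):=(M,N,-u)$, $\sigma:=h_1h_2h_3$ and $\beta:=-h_2h_3$. Take free bosons $\alpha^{(1)},\dots,\alpha^{(N)}$ with $[\alpha^{(a)}_n,\alpha^{(b)}_{-n}]=\delta_{ab}\,n/\beta$. Let $\mathcal H$ be the Heisenberg algebra generated by $J=\sum\alpha^{(a)}$. The Miura map embeds $\mathcal H\otimes\widetilde{\mathcal W}$ in the algebra of these bosons.

### The filtration

For $k\ge1$ choose $\mathsf p_k\in\widetilde{\mathcal W}$ of conformal weight $k+1$ with Miura image
$$
\frac{\beta^k}{k+1}\sum_a\big(\alpha^{(a)}-J/N\big)^{k+1}+(\text{terms with derivatives}).
$$
We take $\mathsf p_1$ to be the Virasoro field $T$. The fields $\mathsf p_1,\dots,\mathsf p_{N-1}$ generate $\widetilde{\mathcal W}$ freely. For $k\ge N$, we take $\mathsf p_k$ to be a polynomial in them without linear term.

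A monomial of conformal weight $h$ with $s$ factors and $j$ derivatives lies in $F_{h-s-j}$. Single contractions of the leading Miura terms therefore give, modulo $F_{k+l-2}$,
$$
\mathsf p_{k(0)}\mathsf p_l\equiv k\,\partial\mathsf p_{k+l-1},\qquad \mathsf p_{k(1)}\mathsf p_l\equiv(k+l)\mathsf p_{k+l-1},\qquad \mathsf p_{k(n)}\mathsf p_l\equiv0\quad(n\ge2). \tag{4.1}
$$
Here we use that every term of $\mathsf p_{k(0)}\mathsf p_l$ contains a derivative.

By [Li], $\mathrm{gr}\,\mathcal W$ is then a commutative differential algebra. The nonnegative modes of a field in $F_k$ act on it by derivations of degree $k-1$. In particular, the filtration does not depend on the choice of generators. By (4.1), the fields $T$ and $\mathsf p_2$ generate $\mathcal W$ as a vertex algebra.

Put $\mathbb V:=\mathcal H\otimes\mathcal W$, with $\mathcal H$ in filtration degree $0$, so that
$$
\mathrm{gr}\,\mathbb V=\mathbb C[J_{-1},J_{-2},\dots]\otimes\mathrm{gr}\,\mathcal W.
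$$
Let $p_k\in\mathrm{gr}_k\mathbb V$ be the symbol of $\mathsf p_k$, let $p_0:=J$, and write $p_k(y):=e^{y\partial}p_k$. Note that $p_k=0$ for $k\ge N$.

### The Yangian

We quote the following from [SV, MO], in the presentation of [Tsy, §1.4] with the sign of $f_j$ reversed. The dictionary with fields is in [Pro] and [GR, Appendix A.5]. The identities are polynomial in the $h_i^{\pm1}$ in each conformal weight, so they specialize from generic parameters.

There is an operator
$$
H=\mathsf W_{(2)}+\frac\sigma2\sum_{n>0}nJ_{-n}J_n+\text{const}\cdot L_0 ,
$$
where $\mathsf W\in\mathcal H\otimes\widetilde{\mathcal W}$ has conformal weight $3$ and Miura image $\frac{\beta^2}6\sum_a(\alpha^{(a)})^3$ plus terms with derivatives. The operators
$$
e_j:=(\mathrm{ad}\,H)^jJ_{-1},\qquad f_j:=(-\mathrm{ad}\,H)^jJ_1
$$
satisfy $e_1=L_{-1}$ and $f_1=L_1$, and they generate an action of the affine Yangian of $\mathfrak{gl}_1$.

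For a polynomial $R(z)=\sum R_jz^j$ write $e[R]:=\sum R_je_j$ and $f[R]:=\sum R_jf_j$. There is a series $\psi(\zeta)\in1+\zeta^{-1}\mathrm{End}(\mathbb V)[[\zeta^{-1}]]$, preserving conformal weight, such that
$$
\begin{gathered}
\big[f[R'],e[R]\big]=\sigma^{-1}[\zeta^{-1}]\,R'(\zeta)R(\zeta)\psi(\zeta),\qquad \psi(\zeta)|0\rangle=\frac{\zeta-Nh_1}{\zeta}|0\rangle,\\
\psi(\zeta)e[R]=e[R\varphi]\psi(\zeta),\qquad f[R]\psi(\zeta)=\psi(\zeta)f[R\varphi].
\end{gathered} \tag{4.2}
$$
Here $\varphi:=\prod_{i=1}^3\frac{\zeta-z+h_i}{\zeta-z-h_i}$, expanded in $\zeta^{-1}$.

The commutation relations are symmetric in $h_1,h_2,h_3$. So the case of one boson, with the $h_i$ permuted, gives a second representation of them. Its space is $\Lambda$, with $J_{-d}=\pi_d$, and
$$
\psi(\zeta)1=\frac{\zeta-h_3}{\zeta}.
$$
There $H$ is the Laplace–Beltrami operator of the Jack polynomials. In particular, $G_s^{(h_2)}$ is an eigenvector with eigenvalue $h_1\binom s2$, and $J_1G_s^{(h_2)}$ is a multiple of $G_{s-1}^{(h_2)}$. The same holds with $h_1,h_2$ exchanged.

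Expanding the leading Miura term of $\mathsf W$ gives, on $\mathbb V$,
$$
H=\tfrac12\mathsf p_{2(2)}+\frac\beta N\sum_{n\ne0}T_{-n}J_n+\text{const}\cdot T_0+(\text{an operator on }\mathcal H\text{ alone}). \tag{4.3}
$$

**Lemma 4.1.** *There is a linear map $\iota:\Lambda\to\mathbb V$ with*
$$
\iota(1)=|0\rangle,\qquad \iota\circ e[R]=e[(z-h_3)R]\circ\iota,\qquad \iota(I)=0.
$$

*Proof.* Let $\mathcal R\subset\mathbb V$ consist of the vectors $v$ such that $f_{j_1}\cdots f_{j_s}v$ has no vacuum component for any word, including the empty word. We first show that $\mathcal R=0$.

By (4.2), the graded space $\mathcal R$ is stable under $H$ and all $e_j,f_j$. Commutators of $J_{\pm1}$ with $L_{\pm1}$ show that it is stable under every $J_n$. So $\mathcal R=\mathcal H\otimes\mathcal R'$. By (4.3), $\mathcal R'$ is stable under all $T_n$ and under $\mathsf p_{2(2)}$. Their commutators give the remaining modes of $\mathsf p_2$. Hence $\mathcal R'$ is a proper ideal of the simple algebra $\mathcal W$, and $\mathcal R=0$.

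Next suppose that $\psi(\zeta)|0\rangle=\Psi(\zeta)|0\rangle$. Then (4.2) gives
$$
f[R']\,e[R_1]\cdots e[R_s]|0\rangle=\sigma^{-1}\sum_{i=1}^s[\zeta^{-1}]\,R'(\zeta)R_i(\zeta)\Psi(\zeta)\;e[R_1]\cdots e[R_{i-1}]\,e[R_{i+1}\varphi]\cdots e[R_s\varphi]|0\rangle .
$$
By induction, multiplying all the $R_i$, or all the $R'_i$, by a fixed polynomial changes the vacuum coefficient of $f[R'_1]\cdots f[R'_s]e[R_1]\cdots e[R_s]|0\rangle$ in the same way as multiplying $\Psi$ by it. Since $Nh_1=NM$, we obtain
$$
\Big\langle\prod_if[R_i']\prod_ie[(z-h_3)R_i]\Big\rangle_{\mathbb V}=\Big\langle\prod_if[(z-NM)R_i']\prod_ie[R_i]\Big\rangle_{\Lambda}. \tag{4.4}
$$
Indeed, both sides correspond to $\Psi=(\zeta-h_3)(\zeta-NM)/\zeta$.

On $\Lambda$ we have $\pi_{k+1}=\frac1{k!}(\mathrm{ad}\,e_1)^ke_0$, so words in the $e_j$ applied to $1$ span $\Lambda$. By (4.4) and $\mathcal R=0$, the map $\iota$ is well defined. Its kernel is stable under the $e_j$, and is therefore an ideal. A vector of conformal weight $s$ lies in the kernel if all products of $s$ operators $f[(z-NM)R']$ kill it.

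Now $f[R]G_s^{(h_2)}$ is a multiple of $R((s-1)h_1)G_{s-1}^{(h_2)}$. For $s>N$, the step from $G_{N+1}^{(h_2)}$ to $G_N^{(h_2)}$ contributes the factor $Nh_1-NM=0$. So $\iota(G_s^{(N)})=0$. Exchanging $h_1$ and $h_2$, and using $Mh_2=NM$, gives $\iota(G_s^{(M)})=0$ for $s>M$. ∎

Define
$$
\mathcal E(a):=\exp\Big(u\sum_{l\ge1}[x^l]\int_0^{a(x)}p_l(y)\,dy\Big).
$$
Its component in $\mathrm{gr}_k\mathcal W$ is a polynomial of weight $k$ in $a_1,a_2,\dots$.

**Proposition 4.2.** *We have $\mathcal E\in\mathrm{gr}\,\mathcal W\otimes\mathcal P$.*

*Proof.* Put
$$
\hat e_0:=e[z-h_3]=L_{-1}+uJ_{-1},\qquad \hat e_1:=[H,\hat e_0],\qquad \Pi_k:=\tfrac1{k!}(\mathrm{ad}\,\hat e_1)^k\hat e_0 .
$$
By Lemma 4.1, $\iota(\pi_{k+1}v)=\Pi_k\iota(v)$. We compute the symbols of these operators on $\mathrm{gr}\,\mathbb V$.

By (4.1) and (4.3), $H$ raises the filtration by at most one. Its symbol is the derivation
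$$
p_l(y)\mapsto y^2p_{l+1}'(y)+(l+2)\,y\,p_{l+1}(y)\qquad(l\ge0).
$$
The case $l=0$ comes from the terms $T_{-n}J_n$ with $n\ge2$. This derivation kills $p_0=p_0(0)$.

The operator $\hat e_0$ preserves the filtration and has symbol $\partial+up_0$. So the symbol $\eta$ of $\hat e_1$ is the derivation
$$
p_l(y)\mapsto2y\,p'_{l+1}(y)+(l+2)p_{l+1}(y).
$$
Put $\partial_0:=\partial$ and $\partial_{k+1}:=[\eta,\partial_k]/(k+2)$. Induction gives $\partial_kp_l(y)=p'_{k+l}(y)$. Also $\eta(p_k)=(k+2)p_{k+1}$. Hence $\Pi_k$ raises the filtration by at most $k$, with symbol
$$
\overline\Pi_k=(k+1)(\partial_k+up_k).
$$

For $k\ge1$, the derivative of the exponent of $\mathcal E$ with respect to $a_k$ is $u\sum_{l\ge0}[x^l]p_{k+l}(a(x))$. Applying $\partial_k$ to the exponent gives the same expression minus $up_k$. Therefore
$$
(k+1)\,\partial_{a_k}\mathcal E=\overline\Pi_k\mathcal E .
$$
So if $\phi\in\mathbb C[\pi_2,\pi_3,\dots]$ acts by (3.1), then $(\phi\,\mathcal E)|_{a=0}=\phi(\overline\Pi)\,1$.

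Let $\phi\in I'$ be bihomogeneous. Write $\phi=\mathrm{low}\,\tilde\phi$, with $\tilde\phi\in I$ homogeneous of conformal weight $h$. A monomial of $\tilde\phi$ with $s$ factors is sent by $\iota$ into $F_{h-s}$. So $\phi(\overline\Pi)\,1$ is the symbol of $\iota(\tilde\phi)=0$. Since $I'$ is an ideal, it follows that $I'$ kills $\mathcal E$. ∎

## 5. The fermionic formula

*Proof of Theorems 1.2 and 1.3.* Fix $k,m$ and $r\ge\max(m,1)$. Give $\mathrm{gr}_{k'}\mathcal W_{k'+m'}$ the bidegree $(k',m')$. We work modulo the differential ideal of elements with $k'>k$ or $m'>m$, so that all sums are finite.

Let $P(y):=\prod_{i=1}^r(y-z_i)$, and let $g$ be a polynomial with indeterminate coefficients. Put
$$
\Theta(g,z):=\exp\Big(u\sum_{l\ge1}\frac1l\,\mathrm{Res}\;p_l(y)\frac{g(y)^l}{P(y)^l}\,dy\Big),
$$
where Res is the sum of the residues at $z_1,\dots,z_r$. This sum is the coefficient of $y^{-1}$ in the expansion at infinity, so $\Theta$ is polynomial in $z$.

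The component of $\Theta$ in $\mathrm{gr}_k\mathcal W$ is homogeneous of degree $k$ in $g$. It can thus be written as $\theta\big(g(c_1)\cdots g(c_k)\big)$ for a unique $\mathbb C[z]$-linear map
$$
\theta:\mathbb C[z][c_1,\dots,c_k]^{S_k}\to\mathrm{gr}_k\mathcal W\otimes\mathbb C[z].
$$
Let $\theta_0$ be its specialization at $z=0$.

*Step 1: $\theta_0$ factors through $H^*(\mathrm{Quot}^r_k)$, with the $c_i$ as Chern roots of $\mathcal V$.* For distinct $z_i$, put
$$
g^{(i)}(y):=\frac{g(z_i+y)}{\prod_{j\ne i}(z_i-z_j+y)},
$$
and let $a^{(i)}$ solve $a^{(i)}=x\,g^{(i)}(a^{(i)})$. The Lagrange–Bürmann formula gives
$$
\frac1l\,\mathrm{Res}_{y=z_i}\,p_l(y)\frac{g(y)^l}{P(y)^l}\,dy=[x^l]\int_0^{a^{(i)}(x)}p_l(z_i+y)\,dy .
$$
Therefore
$$
\Theta=\prod_{i=1}^re^{z_i\partial}\mathcal E(a^{(i)}).
$$
By Propositions 4.2 and 3.2, $\Theta$ is a linear combination of products
$$
\prod_{i=1}^r\int_{\gamma_i}g^{(i)}(\mathcal V_i),\qquad \gamma_i\in H_*(\mathrm{Quot}^1_{k_i}), \tag{5.1}
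$$
with coefficients independent of $g$.

Let $\mathbb T=(\mathbb C^*)^r$ act on $A^r$, with equivariant parameters $z_i$. The fixed locus in $\mathrm{Quot}^r_k$ is the union of the products $\prod_i\mathrm{Quot}^1_{k_i}$ with $\sum k_i=k$. There the equivariant Chern roots of $\mathcal V$ are the roots of the $\mathcal V_i$ shifted by $z_i$. So (5.1) is the integral, over a cycle in the fixed locus, of $g(\mathcal V)$ times a class independent of $g$. Hence $\theta$ kills the kernel of
$$
\mathbb C[z][c_1,\dots,c_k]^{S_k}\to H^*_{\mathbb T}(\mathrm{Quot}^r_k).
$$
By Lemma 2.1, this map is onto, and its target is a free $\mathbb C[z]$-module with fiber $H^*(\mathrm{Quot}^r_k)$ at $z=0$. Setting $z=0$ proves Step 1.

*Step 2: $\theta_0$ maps the polynomials of degree $rk-m$ onto $\mathrm{gr}_k\mathcal W_{k+m}$.* We have
$$
\Theta(g,0)=\exp\Big(u\sum_{l\ge1}\sum_{j\ge0}\frac{\partial^jp_l}{l\,j!}\,[y^{rl-1-j}]g^l\Big).
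$$
Since $\partial^jp_l$ has bidegree $(l,j+1)$, the degrees match as stated, and only $j<m\le r$ occurs.

The polynomials $[y^{rl-1-j}]g^l$ with $l\ge1$ and $0\le j<r$ are algebraically independent. Indeed, their differentials at $g=1$ are $l\,dg_{rl-1-j}$, and these indices are distinct. So every monomial in the $\partial^jp_l$ of bidegree $(k,m)$ lies in the span of the coefficients of $\Theta(g,0)$. Such monomials span $\mathrm{gr}_k\mathcal W_{k+m}$.

*Step 3: counting.* Steps 1 and 2 and Lemma 2.1 give
$$
\dim\mathrm{gr}_k\mathcal W_{k+m}\ \le\ \dim H^{2(rk-m)}(\mathrm{Quot}^r_k)\ =\ [t^kq^m]Z_r\ \le\ [t^kq^m]Z_\infty .
$$
Sum the outer terms over $k+m=h$. By (1.1) and Proposition 2.2, both sums equal $\dim\mathcal W_h$. So every inequality is an equality. This proves Theorem 1.2, and shows that $\theta_0$ is the isomorphism of Theorem 1.3.

The paving in Lemma 2.1 exists over any field. With $q=1/|\mathbb F|$, we therefore have
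$$
[t^k]Z_r=q^{rk}\,|\mathrm{Quot}^r_k(\mathbb F)|=\sum_{\dim E=k}\frac{q^{rk}\,\#\{\text{surjections }(\mathbb F[X,Y]/\mathfrak c)^r\to E\}}{|\mathrm{Aut}\,E|}.
$$
Each numerator tends to $1$ as $r\to\infty$. This gives the last formula of Theorem 1.3. ∎

## 6. The exceptional theories

We now prove Theorem 1.4. The first step follows [CTW, §5], where Heine's transformation is used to obtain
$$
(t,q;q)_\infty\sum_{r\ge0}\frac{q^{r(s+1)}}{(t,q;q)_r}=\Gamma(s):=\sum_{j\ge0}\frac{(-t)^jq^{\binom j2}(q)_{s+j}}{(q)_j}.
$$
Summing over the black vertices yields
$$
\mathcal K_{E_6}=\sum_{a,b,c}\frac{t^{a+b+c}\,\Gamma(a)\Gamma(a+b+c)\Gamma(b)}{(q)_a^2(q)_b^2(q)_c^2},\qquad
\mathcal K_{E_8}=\sum_{a,b,c,d}\frac{t^{a+b+c+d}\,\Gamma(a)\Gamma(a+b+c)\Gamma(b+d)\Gamma(d)}{(q)_a^2(q)_b^2(q)_c^2(q)_d^2}.
$$

Put
$$
\omega(n,s):=\frac{(-1)^{n-s}q^{\binom{n-s}2}}{(q)_s^2(q)_{n-s}},\qquad S_m:=\sum_at^aq^{a^2}{m\brack a}_q .
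$$
After the shift $s\mapsto s+i$, the $q$-Chu–Vandermonde sum gives
$$
\sum_s\omega(n,s)(q)_{m+s}{s\brack i}_q=\frac{q^{n(n-i)}(q)_{m+i}}{(q)_i(q)_n}{m\brack n-i}_q. \tag{6.1}
$$
The case $i=0$ and its limit $m\to\infty$ imply
$$
\sum_a\frac{t^a\Gamma(a)(q)_{m+a}}{(q)_a^2}=(q)_mS_m,\qquad \sum_c\frac{t^c\,\Gamma(s+c)}{(q)_c^2}=\sum_m\frac{t^mq^{m^2}(q)_{s+m}}{(q)_m^2}.
$$
Use these to sum over $c$, $a$ and $d$. In the remaining factor $\Gamma(b)$ or $\Gamma(b+d)$, put $n=b+j$. The result is
$$
\mathcal K_{\mathfrak g}=\sum_{m,n}t^{m+n}\phi_n\frac{q^{m^2}(q)_n}{(q)_m^2}\sum_b\omega(n,b)(q)_{m+b}S_{m+b},
$$
where $\phi_n=1$ for $E_6$ and $\phi_n=S_n$ for $E_8$.

By the $q$-Vandermonde identity,
$$
S_{m+b}=\sum_{a,i}t^{a+i}q^{a^2+ai+i^2+im}{m\brack a}_q{b\brack i}_q .
$$
Apply (6.1) and put $\nu=m+i$. We get
$$
\mathcal K_{\mathfrak g}=\sum_{\nu,a,n}\frac{t^{\nu+a+n}q^{\nu^2+a^2+n^2+an-\nu n}\,\phi_n\,(q)_\nu}{(q)_a(q)_{\nu-n}}\sum_i\frac{q^{(\nu-a-i)(n-i)}}{(q)_i(q)_{\nu-a-i}(q)_{n-i}}.
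$$
The inner sum equals $1/\big((q)_{\nu-a}(q)_n\big)$, again by $q$-Vandermonde. Hence
$$
\mathcal K_{\mathfrak g}=\sum_{\nu,a,n}t^{\nu+a+n}q^{\nu^2+a^2+n^2+an-\nu n}\frac{\phi_n}{(q)_\nu}{\nu\brack a}_q{\nu\brack n}_q. \tag{6.2}
$$
For $E_6$ this is exactly $Z_\infty$ for $(N,M)=(3,4)$, with $(n_{00},n_{10},n_{01})=(\nu,a,n)$.

For $(N,M)=(3,5)$, write $(n_{00},n_{10},n_{20},n_{01})=(\nu,n,d,a)$. The summand of $Z_\infty$ then agrees with that of (6.2), with $\phi_n$ expanded, except in the power of $q$. Put $s=a+n$. The two exponents are $\nu^2+d^2+s^2-\nu s$ plus, respectively,
$$
(n-d)(\nu-a)\qquad\text{and}\qquad a(\nu-n).
$$
We have ${\nu\brack n}_q{n\brack d}_q={\nu\brack d}_q{\nu-d\brack n-d}_q$. So for fixed $\nu,d,s$, the two forms of the $q$-Vandermonde identity turn both sums into
$$
\sum_{\nu,d,s}\frac{t^{\nu+d+s}q^{\nu^2+d^2+s^2-\nu s}}{(q)_\nu}{\nu\brack d}_q{2\nu-d\brack s-d}_q .
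$$
Theorem 1.4 now follows from Theorem 1.2. ∎

## 7. Closing remarks

The upper bound in Section 5 used no relations in $\mathrm{gr}\,\mathcal W$ other than those of Proposition 4.2. So we have also obtained a presentation: $\mathrm{gr}\,\mathcal W$ is the largest quotient of the differential polynomial ring in $p_1,\dots,p_{N-1}$ over which $\mathcal E$ takes values in $\mathcal P$.

If $\int_0^{a(x)}p_l(y)\,dy$ is replaced by its linearization $a(x)p_l(0)$, the same condition defines the arc algebra of $\mathbb C[\pi_2,\pi_3,\dots]/I'$. The arc space proposals of [ABBST, KLS1, KLS2] are closely tied to whether this linearization preserves the Hilbert series. We do not prove that it does. In particular, we make no claim about classical freeness of $\mathcal W$. We also do not treat theories with flavor symmetry, for which classical freeness in the $\mathfrak{sl}_2$ case is proved in [AD].

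## Appendix A. The Schur limit

Here we prove Proposition 2.2. We write $\doteq$ for equality up to a sign and a power of $q$, which may depend on $r$. Symmetric functions are taken in an alphabet $\mathbf x$, with the usual notation $p_n,h_n,e_n,s_\lambda$.

### The shuffle theorem

Let $\mathbf Q_{m,n}$ be the operators of [BGLX], with parameters $q,\mathsf t$. Let $f\mapsto f_{M,N}$ be the algebra homomorphism sending the symmetric function $\mathbf Q_{0,k}$ to $\mathbf Q_{kM,kN}$.

We use the compositional shuffle theorem, conjectured in [BGLX] and proved in [Mel], for the composition $(1^r)$. The symmetric function attached to this composition is $\doteq(q)_r\,h_r[\mathbf x/(1-q)]$. Pairing with $e_{rN}$, the theorem reads
$$
(q)_r\,\big\langle h_r[\mathbf x/(1-q)]_{M,N}\cdot1,\ e_{rN}\big\rangle\doteq\sum_\lambda\mathsf t^{\mathrm{area}(\lambda)}q^{\mathrm{dinv}(\lambda)}. \tag{A.1}
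$$
The sum runs over the diagrams $\lambda$ of those $(rM,rN)$-Dyck paths that pass through every lattice point of the diagonal. The statistic dinv counts the cells with
$$
\frac{\mathrm{arm}}{\mathrm{leg}+1}\le\frac MN<\frac{\mathrm{arm}+1}{\mathrm{leg}}.
$$

### Comparison with $Z_r$

Let $\lambda^0$ be the diagram of the ideal $(X^M,Y^N)^{r-1}$. Each $\lambda$ in (A.1) is obtained from $\lambda^0$ by attaching a diagram $D_a\subset\Delta$ at each corner $\chi_a=X^{(a-1)M}Y^{(r-a)N}$. Its area is $r\delta-k$, where $k=\sum|D_a|$.

Give $X,Y$ the weights $N,M$, perturbed so that $X^MY^{-N}$ is negative. Then the weights of the $\chi_a$ decrease with $a$, as in Lemma 2.1. Each cell of $\lambda$ contributes the pair
$$
X^{\mathrm{arm}}Y^{-\mathrm{leg}-1},\qquad X^{-\mathrm{arm}-1}Y^{\mathrm{leg}}
$$
to the rank one tangent character $\mathsf T_\lambda$. Both are negative if the cell is counted by dinv, and otherwise exactly one is positive. So $\mathrm{dinv}(\lambda)$ is $|\lambda|$ minus the number of positive weights of $\mathsf T_\lambda$.

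With $W':=\sum_{a=1}^{r-1}X^{aM}Y^{(r-a)N}$, formula (2.1) gives
$$
\mathsf T_\lambda=\mathsf T_{\lambda^0}+\mathsf T_{\mathbf D}-W'^*V-(XY)^{-1}W'V^*.
$$
We have $w(c)\le2\delta-2$ on $\Delta$. So all weights of $W'^*V$ are negative, and all $(r-1)k$ weights of $(XY)^{-1}W'V^*$ are positive. Hence
$$
\mathrm{dinv}(\lambda)=\mathrm{dinv}(\lambda^0)+d(\mathbf D),
$$
and the right-hand side of (A.1) is $\doteq\mathsf t^{r\delta}Z_r(q,1/\mathsf t)$.

For $r=1$, the sum $\sum_Dq^{d(D)}\mathsf t^{\delta-|D|}$ is $\pm\langle\mathbf Q_{M,N}1,e_N\rangle$. This is symmetric in $q$ and $\mathsf t$, which proves the second claim of Proposition 2.2.

### Specialization at $\mathsf t=1/q$

Now the operator $\nabla$ has eigenvectors $s_\lambda[\mathbf x/(1-q)]$ with eigenvalues $q^{c(\lambda)}$, where $c(\lambda)$ is the sum of the contents. For $n\ge1$ put
$$
P_{m,n}:=\nabla^{m/n}\,p_n[\mathbf x/(1-q)]\,\nabla^{-m/n},\qquad \{j\}:=q^{j/2}-q^{-j/2}.
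$$
The Murnaghan–Nakayama rule gives
$$
[P_{m,n},P_{m',n'}]=\{mn'-m'n\}P_{m+m',n+n'}.
$$
We have $\mathbf Q_{0,k}=-p_k$ and $\mathbf Q_{m,1}=\nabla^m\mathbf Q_{0,1}\nabla^{-m}$. The recursive definition of the $\mathbf Q_{m,n}$ by commutators then yields
$$
\mathbf Q_{km,kn}=q^{kn/2}\{k\}P_{km,kn}\qquad(\gcd(m,n)=1).
$$
So the homomorphism in (A.1) sends $P_{0,k}$ to $q^{k(N-1)/2}P_{kM,kN}$. This is the Rosso–Jones formula for torus knots.

Since $\langle s_\lambda[\mathbf x/(1-q)],e_{|\lambda|}\rangle=q^{c(\lambda)}s_\lambda(1,q,q^2,\dots)$, we obtain
$$
\frac{Z_r(q,q)}{(q)_r}\doteq\sum_\lambda\langle h_r[p_N],s_\lambda\rangle\,q^{u\,c(\lambda)/N}s_\lambda(1,q,q^2,\dots).
$$

By the Cauchy identity, only $\lambda$ with at most $N$ rows occur. Put $\varrho=(N-1,\dots,1,0)$ and $l=\lambda+\varrho$. Then $c(\lambda)-\frac12\sum l_i^2$ depends only on $r$, and
$$
s_\lambda(1,q,q^2,\dots)\doteq\frac{\prod_{i<j}(q^{l_j}-q^{l_i})}{\prod_i(q)_{l_i}},
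$$
with a factor independent of $\lambda$. The right-hand side is antisymmetric in $l$.

Multiplying $h_r(x_1^N,\dots,x_N^N)$ by the Vandermonde determinant gives the sum of the alternants with exponents $\varrho+N\mathbf k$, over $\mathbf k\in\mathbb Z_{\ge0}^N$ with $\sum k_i=r$. For $r$ divisible by $N$, write $k_i=r/N+\kappa_i$. This gives
$$
\frac{Z_r(q,q)}{(q)_r}\doteq\sum_{\substack{\kappa\in\mathbb Z^N\\ \sum\kappa_i=0}}q^{u\left(N|\kappa|^2/2+\kappa\cdot\varrho\right)}\,\frac{\prod_{i<j}\big(q^{\varrho_j+N\kappa_j}-q^{\varrho_i+N\kappa_i}\big)}{\prod_i(q)_{r+\varrho_i+N\kappa_i}}.
$$

Let $r\to\infty$. By Macdonald's identity of type $A_{N-1}^{(1)}$, the right-hand side converges to a monomial times
$$
\frac{(q^u;q^u)_\infty^{N-1}}{(q)_\infty^{N}}\prod_{i<j}(q^{j-i},q^{u-j+i};q^u)_\infty .
$$
The left-hand side always has constant term $1$, so the implied monomial factor is eventually independent of $r$ and is fixed by this normalization. Hence $Z_\infty(q,q)$ equals (1.1). ∎
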